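# On the perturbed photogravitational restricted five-body problem: the extent of the basins of convergence and the dimension of their common boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the restricted five-body problem suggest that the Newton–Raphson basins of the libration points extend to infinity and have fractal boundaries. We give exact results on both observations. For all parameter values, every unbounded basin obeys a log-periodic area law with scale ratio $\sqrt{3/2}$, and the complement of the basins is not a countable union of sets of finite length. If the libration points are nondegenerate and the central primary is sufficiently light or sufficiently heavy, every basin is unbounded, whatever the radiation factors. The set of points on the boundary of all basins at once has Hausdorff dimension tending to $2$ as the central mass tends to infinity. The same holds as it tends to zero, if the outer primaries radiate equally and the limiting problem is nondegenerate. The results for a heavy central primary hold for any number and any placement of the outer primaries.

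## 1. Introduction

The restricted five-body problem of Ollöngren [1] describes a test particle attracted by three equal primaries at the vertices of a rotating equilateral triangle and by a fourth primary at its centre. Radiation pressure was added by Papadakis and Kanavos [2], and Bang and Elmabsout [3] studied the libration points of polygonal configurations. For arbitrary configurations, the libration points are generically nondegenerate [4] and always finite in number [5].

The Newton–Raphson basins of this problem were first computed by Zotos and Suraj [6]. They estimated the uncertainty dimension and the basin entropy, and asked whether the basins have the Wada property. Suraj, Aggarwal, Mittal, Asique and Sachan [7] included radiation and perturbations of the Coriolis and centrifugal forces. Their diagrams led them to conclude that all basins have infinite extent, and they called the boundaries fractal in a descriptive sense. Related computations for six bodies appear in [8]. All of this evidence is numerical.

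For a complex polynomial, all Newton basins are unbounded and share one boundary (see [9, 10]). The proofs use complex analysis and do not apply to real maps of the plane, for which much less is known [10]. In two variables the scheme also has points of indeterminacy [11], called focal points in the real setting [12]. We know of no earlier proof of either observation of [7] for this model.

Theorems 1 and 3 below hold for all parameter values. Theorem 2 proves infinite extent for a light or a heavy central primary. Theorem 4 goes beyond the numerical findings by showing that the boundary common to *all* basins has dimension tending to $2$.

Section 2 describes the model and the scheme. Section 3 treats the libration points and develops a winding number method for locating preimages. The extent of the basins is studied in Section 4 and their boundaries in Section 5. Section 6 lists the conclusions and what remains open.

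## 2. Mathematical model and the iterative scheme

We identify the plane with $\mathbb C$ and write $x=re^{i\theta}$. The planar equation of motion in [7] is $\ddot x+2i\vartheta\dot x=\nabla\Omega$, where

$$
\Omega(x)=\frac{\upsilon}{2}|x|^2+\sum_{j=0}^n\frac{a_j}{|x-P_j|},\qquad a_0=\kappa\beta q_0,\quad a_j=\kappa q_j\ (j\ge1),\quad \kappa=\frac1{3(1+\beta\sqrt3)}. \tag{1}
$$

Here $P_0=0$, $\beta$ is the relative central mass, and the $q_j$ are the radiation factors. The numbers $\vartheta$ and $\upsilon$ are the Coriolis and centrifugal factors, and $\vartheta$ plays no role below.

The *five-body problem* is the case $n=3$, $P_j=e^{2\pi i(j-1)/3}/\sqrt3$. Unless that case is specified, we allow any $n\ge1$, any distinct nonzero $P_1,\dots,P_n$, and any positive $\upsilon,\beta,q_j$. Limits in $\beta$ are taken with the other data fixed.

Let $H$ be the Hessian of $\Omega$, and let $Z=\{\det H=0\}$. The Newton–Raphson map

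$$N(x)=x-H(x)^{-1}\nabla\Omega(x)$$

is defined away from $Z$ and the primaries. The *basin* $B(L)$ of a libration point $L$ is the interior of the set of points whose orbit is defined forever and tends to $L$. If $L$ is nondegenerate, that set is already open and contains $L$. Every basin satisfies $N^{-1}(B)\subset B$.

**Lemma 1.**

(i) *Near each primary, $\det H<0$ and $N(x)-P_j=\frac32(x-P_j)+O(|x-P_j|^3)$.*

(ii) *Near $0$ there is a coordinate $\Lambda(x)=x(1+O(r^2))$, analytic in $(r,\theta)$, with $\Lambda\circ N=\frac32\Lambda$.*

(iii) *For large $r$ we have $\det H>0$. The equation $\Lambda(N(x))=3t^2e^{i\varphi}$ defines "outer coordinates" $(t,\varphi)$, analytic in $(1/r,\theta)$ up to $1/r=0$. With $M=\sum a_j$,*

$$t=\sqrt{M/\upsilon}\;r^{-1}\bigl(1+O(r^{-1})\bigr),\qquad \varphi=\theta+O(r^{-1}).$$

*Proof.* Put $e=x/r$. The term $a/r$ has gradient $-ae/r^2$ and Hessian $a(3ee^T-I)/r^3$. Near a primary all other terms are regular, which gives (i).

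The local inverse of $N$ at $0$ therefore has the analytic form

$$(r,\theta)\mapsto\bigl(\tfrac23r(1+O(r^2)),\ \theta+O(r^2)\bigr).$$

Let $(r_k,\theta_k)$ be its iterates. The errors are summable, so $((3/2)^kr_k,\theta_k)$ converges uniformly on a complex neighbourhood of $\{r=0,\ \theta\text{ real}\}$. The limit is $\Lambda$. This is Koenigs' construction, and it depends continuously on the potential.

At infinity, $H=\upsilon I+O(r^{-3})$ and $Hx-\nabla\Omega=3Mr^{-2}(e+O(r^{-1}))$, both analytically in $(1/r,\theta)$. This gives (iii). ∎

By (ii), each basin $B$ determines an open set $B^0\subset\mathbb C\setminus\{0\}$ that is invariant under dilation by $3/2$ and agrees with $\Lambda(B)$ near $0$.

## 3. The libration points and the preimages of a point

We call the parameters *regular* if all libration points are nondegenerate. In the five-body problem the vectors $x-P_j$, $j=1,2,3$, always span the plane. By Sard's theorem, the non-regular parameters then form a semialgebraic null set. Hence, for almost all radiation factors, all but finitely many $\beta$ are regular.

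The same conclusion holds whenever $q_1=q_2=q_3$. Put $c_j=\cos(\theta-\arg P_j)$ and $f(c)=(r^2+\frac13-2rc/\sqrt3)^{-3/2}$. The $c_j$ are the roots of $4c^3-3c=\cos3\theta$, which gives

$$\Omega_\theta=-\tfrac{\sqrt3}{4}\,a_1r\,f[c_1,c_2,c_3]\,\sin3\theta. \tag{2}$$

The divided difference is positive because $f''>0$. So the libration points lie on the symmetry axes, as is known from [3], and there $\Omega_{\theta\theta}\ne0=\Omega_{r\theta}$.

On a half-axis, $\Omega_r=0$ has the form $\beta A_1(r)+A_2(r)=0$, with $A_1=3\sqrt3\,\upsilon r-q_0r^{-2}$ and $A_1'>0$. A multiple root occurs only at the finitely many critical values $\beta$ of $-A_2/A_1$, and at no more than one further value with $A_1=0$. Likewise, the problem with $\beta=0$ is regular for all but finitely many values of $\upsilon/q_1$.

### 3.1. An auxiliary gradient field

Off $Z$, the equation $N(x)=y$ is equivalent to $F_y(x)=0$, where

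$$F_y(x)=H(x)(x-y)-\nabla\Omega(x)=\nabla_x\bigl[(x-y)\cdot\nabla\Omega-2\Omega\bigr]. \tag{3}$$

Since $\operatorname{tr}H>0$, the matrix $H$ has rank one on $Z$. A point of $Z$ is *focal* if $\nabla\Omega$ lies in the range of $H$ there. A zero $x\in Z$ of $F_y$ is necessarily focal, and then $y$ lies on a straight line determined by $x$, its *prefocal line*.

**Lemma 2.** *There are finitely many focal points. For $y\neq0$, the field $F_y$ has finitely many zeros. Both statements also hold when $a_0=0$.*

*Proof.* The method, which uses isotropic coordinates on a compact Riemann surface, is the one applied to libration points by Zhou [5].

Both sets are semialgebraic, so an infinite one contains an arc. Along this arc, $z=x$, $w=\bar x$ and $r_j=|x-P_j|$ extend to meromorphic functions on a compact Riemann surface, and the defining equations persist. Put

$$X_j=z-P_j,\qquad Y_j=w-\bar P_j,\qquad U_j=a_j/r_j,\qquad r_j^2=X_jY_j.$$

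Then $\Omega=\upsilon zw/2+\sum U_j$, and

$$\partial_zU_j=-\frac{U_j}{2X_j},\qquad \partial_z^2U_j=\frac{3U_j}{4X_j^2},\qquad \partial_z\partial_wU_j=\frac{U_j}{4X_jY_j},$$

with symmetric formulas in $w$. Since $z$ is nonconstant, there is a point $o$ with $z(o)=P_1\neq0$. All estimates below are taken at $o$.

*Focal points.* These satisfy

$$\Omega_{zz}\Omega_{ww}=\Omega_{zw}^2,\qquad \Omega_{zz}\Omega_w=\Omega_{zw}\Omega_z. \tag{4}$$

Suppose first that $w(o)=\infty$, and drop the index $1$. Each derivative of another $U_k$ is negligible compared with the same derivative of $U$. With $S=U/(XY)$, the first equation of (4) becomes

$$\bigl(\tfrac9{16}+o(1)\bigr)S^2=\bigl(\tfrac\upsilon2+(\tfrac14+o(1))S\bigr)^2.$$

Thus $S$, and hence $U$ and $XY$, have finite nonzero limits. It follows that $\Omega_{zz}\asymp w^2$, $\Omega_w\to\upsilon P_1/2$, $\Omega_z=O(w)$ and $\Omega_{zw}=O(1)$. This contradicts the second equation.

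Suppose next that $w(o)$ is finite. Among the $X_k,Y_k$ choose one with the highest order of vanishing. By symmetry we may take it to be $X_j$, and we drop the index $j$. If no $Y_k$ with $k\ne j$ vanishes, then $\Omega_{zz}\Omega_{ww}-\Omega_{zw}^2\sim U^2/(2X^2Y^2)$, contrary to (4).

If such a $Y_k$ vanishes, then $Y(o)\neq0$ and $X=O(Y_k)$. Hence

$$\Omega_z\sim-\frac{U}{2X},\qquad \Omega_{zz}\sim\frac{3U}{4X^2},\qquad \Omega_{zw}=O(U/X).$$

The first equation of (4) gives $\Omega_{ww}=O(U)$. Therefore $U_k/Y_k^2=O(U)$ and $U_k/Y_k=o(U)$. Consequently $\Omega_w\sim-U/(2Y)$ and $\Omega_{zw}\sim U/(4XY)$. The ratio of the two sides of the second equation now tends to $3$, a contradiction.

*Zeros of $F_y$.* Put $b_j=y-P_j$. The equations are $\sum S_j=2\upsilon\bar y$ and $\sum T_j=2\upsilon y$, where

$$S_j=\frac{U_j}{X_j}\Bigl(6-\frac{3b_j}{X_j}-\frac{\bar b_j}{Y_j}\Bigr),\qquad T_j=\frac{U_j}{Y_j}\Bigl(6-\frac{b_j}{X_j}-\frac{3\bar b_j}{Y_j}\Bigr).$$

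If $Y_1(o)\ne0$, then $T_1=o(S_1)$. There are four cases.

- If $w(o)=\infty$, all terms with $j\ne1$ tend to zero. So $S_1$ is bounded and $T_1\to0$, which forces $y=0$.
- If $w(o)$ is finite and differs from every $\bar P_k$, then $S_1$ is the only unbounded term of its sum.
- If $w(o)=\bar P_k$ with $k\ne1$, then $S_1$ and $T_k$ are unbounded, $T_1=o(S_1)$ and $S_k=o(T_k)$. The sums $S_1+S_k$ and $T_1+T_k$ cannot both be bounded.
- If $w(o)=\bar P_1$, both brackets with $j=1$ must tend to zero. This gives $b_1/X_1\to3/2$, although $X_1\to0$.

Each case is impossible. ∎

**Lemma 3.** *Let $B$ be a basin and $y\in\overline B$. Let $D$ be a disc or an annular domain containing $k$ primaries, none equal to $y$. Suppose that $\partial D$ avoids the primaries and the zeros of $F_y$. If the winding number of $F_y$ along $\partial D$ is less than $2k$, then $B$ meets $D$.*

*Proof.* In polar coordinates about $P_j$, the leading term of $F_y$ is $-\frac12a_jr^{-3}(b_j+3\bar b_je^{2i\theta})$. It has winding number $2$. So $F_y$ has nonzero degree on $D$ with small discs about the primaries removed.

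The same is true of $F_{y'}$ for $y'$ near $y$. Choose such a $y'\in B$ off the finitely many prefocal lines. A zero $x\in D$ of $F_{y'}$ satisfies $N(x)=y'$, so $x\in B$. ∎

### 3.2. Winding numbers on circles through $y$

Let $C$ be a circle through $y$ that avoids the primaries, parametrized by its angle $\theta$. Put $\xi=x-y$ and

$$E(\theta)=\frac{F_y(x)-F_y(y)}{|\xi|^2}.$$

Near $y$ we have $F_y(x)-F_y(y)=\int_0^1s\,D^3\Omega(y+s\xi)[\xi,\xi]\,ds$. If $y$ has angle $\alpha$ on $C$, then $\xi^2/|\xi|^2=-e^{i(\theta+\alpha)}$. Hence $E$ is smooth and depends continuously, in $C^2$, on $C$, $y$ and $\Omega$.

The function $E$ is linear in $\Omega$, and quadratic terms contribute nothing to it. A smooth term contributes $O(1)$ in $C^2$, even on shrinking circles. If $C$ has radius $\rho$, a mass $a$ at its centre contributes $3a\rho^{-2}(1-\cos(\theta-\alpha))e^{i\theta}$ to the numerator. Its contribution to $E$ is therefore

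$$\frac{3a}{2\rho^4}\,e^{i\theta}. \tag{5}$$

Call a function $A_0+A_1e^{i\theta}+A_{-1}e^{-i\theta}$ *tame* if its values do not all lie on one line through $0$.

**Lemma 4.** *Suppose that $y\neq0$ is not a libration point, and that a positive multiple of $E$ is sufficiently $C^2$-close to a given tame function. Then there are circles tangent to $C$ at $y$, on either side of $C$ and arbitrarily close to it, on which $F_y$ has no zero and has winding number $-1$, $0$ or $1$.*

*Proof.* The component of a tame function along any unit vector $\nu$ has at most two zeros, counted with multiplicity. By Rolle's theorem and compactness, the same holds throughout a $C^2$-neighbourhood. In particular it holds for $E$ on all nearby tangent circles.

We have $F_y(y)=-\nabla\Omega(y)\ne0$. By Lemma 2, the tangent circles can be chosen free of zeros of $F_y$. Take $\nu\perp F_y(y)$. Then $\nu\cdot F_y=|\xi|^2\,\nu\cdot E$ changes sign at most twice, whereas winding number $k$ requires at least $2|k|$ sign changes. ∎

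## 4. The extent of the basins of convergence

**Theorem 1.** *For all parameter values, a basin $B$ is unbounded if and only if $P_0\in\partial B$. In that case*

$$\operatorname{area}\bigl(B\cap\{|x|<R\}\bigr)=R^2\,\Pi(\log R)+O(R),$$

*where $\Pi$ is continuous, strictly positive, and periodic with period $\frac12\log\frac32$.*

*Proof.* By Lemma 1, the map $\Psi(x)=\sqrt{M/\upsilon}\,e^{i\varphi}/t$ satisfies $\Psi(x)=x+O(1)$ and $D\Psi=I+O(1/r)$. Near infinity, $x\in B$ exactly when $3t^2e^{i\varphi}\in B^0$.

So $\Psi(B)$ agrees near infinity with an open set invariant under dilation by $\sqrt{3/2}$. This set is nonempty exactly when $B^0$ is, that is, when $P_0\in\partial B$. Its area in $\{|x|<R\}$ is $R^2\Pi(\log R)$, with $\Pi$ as stated. The change of variables alters this area by $O(R)$. ∎

**Theorem 2.** *Every basin is unbounded, and so has positive lower density at infinity, in each of the following cases.*

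(a) *$\beta$ is regular and sufficiently small, and the origin is not a degenerate libration point of the problem with $\beta=0$.*

(b) *$\beta$ is regular and sufficiently large.*

In the five-body problem the condition on the origin holds for all radiation factors. Indeed, for $\beta=0$ the origin is a libration point only if $q_1=q_2=q_3$, and the Hessian there is then a positive multiple of $I$.

*Proof.* Suppose that, along a sequence of regular values of $\beta$, there are basins $B$ whose closures $K$ avoid $0$. We pass to subsequences freely.

The libration points are uniformly bounded, so the sets $K$ meet a fixed disc. A libration point in $K$ belongs to the open set $B$. Therefore none of the extremal points of $K$ chosen below is a libration point.

**(a)** Let $y$ be a point of $K$ nearest to $0$. Put $\rho=|y|$, and let $y\to y_*$. We show that $B$ meets $\{|x|<\rho\}$, which is a contradiction.

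If $y_*\ne0$, consider $F_{y_*}$ for $\beta=0$. It is an analytic gradient near $0$, with isolated zeros by Lemma 2. An isolated zero of a planar gradient has index at most $1$, by the Poincaré–Bendixson index formula, since there are no elliptic sectors. So the winding number on a small fixed circle about $0$ is at most $1$. This persists along the sequence, and Lemma 3 applies.

If $\rho\to0$ and $a_0/\rho^4\to\infty$, then (5) dominates $E$ on the circle $|x|=\rho$. Lemmas 4 and 3 apply.

It remains to treat $\rho\to0$ with $a_0=O(\rho^4)$. Put $\Omega_b=\Omega-a_0/|x|$. On the circle $|x|=\rho/2$,

$$F_y(x)=-\nabla\Omega_b(y)+O(\rho^2).$$

The vector $\nabla\Omega_b(0)$ is $\kappa$ times a fixed vector. Either it stays away from zero, or it vanishes for all $\beta$ and the limiting Hessian at $0$ is invertible. In both cases $|\nabla\Omega_b(y)|\ge c\rho$. The winding number is therefore $0$, and Lemma 3 applies.

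**(b)** Take $(a_0/\upsilon)^{1/3}$ as the unit of length. Up to a constant factor, which does not affect $N$, the potential becomes

$$\Omega=\tfrac12|x|^2+|x|^{-1}+\varepsilon W_\varepsilon(x), \tag{6}$$

where $\varepsilon=1/(\beta q_0)$ and $W_\varepsilon=\sum_{j\ge1}q_j/|x-P_j(\varepsilon)|$. The rescaled outer primaries converge, at rate $O(\varepsilon)$, to distinct nonzero points. Let $\mathcal P$ be the set of these points, $\mathbb T$ the unit circle, and $K_0\neq\emptyset$ the Kuratowski limit of the sets $K$.

For $\varepsilon=0$, the components of $F_y$ along $e=x/r$ and $e^\perp$ are

$$3r^{-2}-(1+2r^{-3})\,y\cdot e,\qquad (r^{-3}-1)\,y\cdot e^\perp.$$

If $0<|y|<1$, there is a zero on the open segment from $0$ to $y$, given by $3r/(r^3+2)=|y|$. If $|y|>1$, the two points where the tangents from $y$ touch $\mathbb T$ are zeros. The Jacobian is negative at each of these zeros. By Lemma 3, they belong to $K_0$ whenever $y$ does.

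*Step 1: $K_0$ avoids the open unit disc.* We have $0\notin K_0$, by the second case of (a). If $K_0$ met the disc, its point nearest to $0$ would yield a still nearer point.

*Step 2: $K_0\cap\mathbb T\subset\mathcal P$.* Suppose $s\in K_0\cap\mathbb T\setminus\mathcal P$. For small $h>0$, the circle through $s$ with centre $hs$ avoids $\mathcal P$. By (5) and continuity, the limiting $E$ on this circle is close to $\frac32e^{i\theta}$.

By Step 1, the points of $K$ nearest to $hs$ converge to $s$. Apply Lemmas 4 and 3 to the circles about $hs$ through these points. This gives points of $B$ nearer to $hs$, a contradiction.

*Step 3: primaries on $\mathbb T$.* Every point of $K_0$ outside $\mathbb T$ has both its points of tangency in $K_0\cap\mathcal P$. So $K_0$ is finite and contains a point of $\mathcal P\cap\mathbb T$. After a rotation, this point is $1$. Let $P\to1$ be the corresponding primary, with mass $a\asymp\varepsilon$.

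For $\varepsilon=0$ and $\xi=x-1$, Taylor's formula gives

$$F_1(x)=-\tfrac{15}8\bar\xi^2-\tfrac38\xi^2-\tfrac34|\xi|^2+O(|\xi|^3). \tag{7}$$

Choose a small closed disc $D$ about $1$ containing no other point of $K_0\cup\mathcal P$. The first term of (7) dominates, so the winding number on $\partial D$ is $-2$.

Let $y=P+\delta e^{i\alpha}$ be a point of $K\cap D$ farthest from $P$. Then $0<\delta\to0$. On the circle $C=\{|x-P|=\delta\}$, (5) and (7) give, in $C^2$,

$$E=Ae^{i\theta}+\tfrac{15}8e^{-i(\theta+\alpha)}+\tfrac38e^{i(\theta+\alpha)}-\tfrac34+o(1),\qquad A=\frac{3a}{2\delta^4}.$$

If $A\to\infty$, then $E/A$ has a tame limit. Otherwise we may assume that $A$ and $\alpha$ converge. The limit of $E$ has mean $-3/4$, so it is tame unless its imaginary part $A\sin\theta-\frac32\sin(\theta+\alpha)$ vanishes identically.

The exception requires $A\to3/2$ and $\alpha\to0$. Then $\varepsilon\asymp\delta^4$, $|y|-1\sim\delta$ and $|\nabla\Omega(y)|\sim3\delta$. Since $F_y=-\nabla\Omega(y)+O(\delta^2)$ on $C$, the winding number is $0$.

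In every case, the winding number is at least $-1$ on $C$ or, by Lemma 4, on a slightly larger circle. The total winding number on the boundary of the region between that circle and $\partial D$ is thus negative. Lemma 3 gives a point of $B\cap D$ farther from $P$ than $y$, a contradiction. ∎

## 5. The boundaries of the basins of convergence

### 5.1. All parameter values

Let $J$ be the complement of the union of the basins. If $J$ has no interior, as the computations in [6, 7] suggest, it is the union of the finitely many basin boundaries.

**Theorem 3.** *For all parameter values, all but countably many rays from $P_0$ contain a Cantor subset of $J$. Consequently $J$ is not a countable union of sets of finite length.*

*Proof.* The mechanism resembles McMullen's Cantor set of circles [13]. Extend $N$ to the sphere by setting $N(P_j)=P_j$, $N(\infty)=0$, and $N=\infty$ at the non-focal points of $Z$. The extension is continuous away from the focal points.

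By Lemma 2, only countably many points are eventually mapped to a focal point. Take a ray from $0$ to $\infty$ that avoids them. All iterates are continuous on it.

Suppose that $N^k$ maps the ends of a subinterval to $0$ and $\infty$. Since $\det H$ is negative near the primaries and positive near $\infty$, some interior point is mapped by $N^k$ into $Z$. Then $N^{k+1}$ sends this point to $\infty$ and both ends to $0$. Each of the two resulting subintervals has the original property, with $k+1$ in place of $k$.

Starting from the whole ray, we obtain division points in $J$ ordered like the dyadic rationals. Their closure is uncountable, so it contains a Cantor set.

By Eilenberg's inequality [16, Theorem 7.7], a set of finite length meets almost every ray in a countable set. This proves the second assertion. ∎

### 5.2. The common boundary

Let $\mathcal W=\bigcap_L\partial B(L)$, the intersection being over all libration points.

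**Theorem 4.** *We have $\dim_H\mathcal W\to2$ in each of the following limits.*

(a) *$\beta\to\infty$ through regular values, for arbitrary $n$, $P_j$, $q_j$ and $\upsilon$.*

(b) *$\beta\to0$ in the five-body problem with $q_1=q_2=q_3$, provided the problem with $\beta=0$ is regular.*

The rest of this section proves the theorem. We first bring both cases to the form (6), with $W_\varepsilon\to W$ analytically away from a finite set $\mathcal P$.

In case (a) this has been done. The function $W$ is nonconstant on every arc of $\mathbb T\setminus\mathcal P$. This is clear if $\mathcal P$ meets $\mathbb T$, because $W$ is then unbounded on each component. Otherwise the identity $|x-P|=|P|\,|x-1/\bar P|$ on $\mathbb T$ lets us move all the masses inside $\mathbb T$, keeping them positive. The continuation of $W$ in $z=e^{i\theta}$ is then unbounded at each of them.

In case (b), we have near the origin

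$$\Omega=\text{const}+\tfrac12\omega|x|^2+a_0/|x|+c\operatorname{Re}x^3+O(|x|^4),$$

where $\omega$ and $c$ have positive limits. Take $\varepsilon=(a_0/\omega)^{1/3}$ as the unit of length. This gives (6), with $\mathcal P=\emptyset$ and $W$ a positive multiple of $\operatorname{Re}x^3$.

Write $W'(\theta)$ for the derivative of $W$ along $\mathbb T$. It is algebraic, so it has finitely many zeros. Call $\theta$ *bad* if, for some $\theta'\equiv\theta\pmod{\pi/2}$, either $W'(\theta')=0$ or the segment $[0,e^{i\theta'}]$ meets $\mathcal P$. There are finitely many bad angles, and all other angles are *good*. The limits below are taken as $\varepsilon\to0$, uniformly on compact sets of good angles.

### 5.3. The scheme near the unit circle

Near $\mathbb T$ we use the coordinates $\theta$ and $p=\Omega_r$. We write $(\theta',p')$ for the image under $N$, and $N(x)-x=(\sigma+i\tau)e^{i\theta}$. Let $T(u)=\min(2u,2-2u)$ be the tent map.

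**Lemma 5.**

(i) *Put $u=\log|p|/\log\varepsilon$. For $u$ in compact subsets of $(0,1)\setminus\{\frac12\}$, and for either sign of $p$, the map $N$ converges in $C^1$ to $(\theta,u)\mapsto(\theta,T(u))$. Moreover $\theta'-\theta\sim-\varepsilon W'/p$. We have $p'<0$ if $u<\frac12$, and $p'>0$ if $u>\frac12$.*

(ii) *Put $p=\sqrt\varepsilon\,v$. For $v$ in compact subsets of $\mathbb R\setminus\{0\}$,*

$$(\theta',p'/\varepsilon)\longrightarrow\Bigl(\theta,\ -\frac{v^2}3+\frac{3W'^2}{2v^2}\Bigr)\quad\text{in }C^1.$$

(iii) *Put $d=1/\tau$. Then $(\theta,d)$, $|d|\le1$, are coordinates on a region of width $O(\varepsilon)$, which we call the layer. In it, $Z=\{d=0\}$, and $d\cdot N(x)\to e^{i\theta}(d+i)$ in $C^1$.*

(iv) *Over each compact good arc there is a local diffeomorphism $\zeta$ of the layer such that an iterate of $N$ maps $\Lambda^{-1}(\zeta(x))$ to $x$. In the coordinates $(\theta,d)$, the function $\Theta=\arg\zeta$ tends to $\theta$ in $C^1$, and $D\log|\zeta|\to0$. Also $|\zeta|\ge c_0>0$, with $c_0$ independent of the arc.*

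*Proof.* In the polar frame,

$$\nabla\Omega=\Bigl(p,\frac{\varepsilon\,\partial_\theta W_\varepsilon}r\Bigr),\quad H_{11}=1+\frac2{r^3}+O(\varepsilon),\quad H_{12}=O(\varepsilon),\quad H_{22}=\frac pr+O(\varepsilon).$$

Solving for the Newton step gives

$$\tau=-\frac{\varepsilon w_1}{p+\varepsilon w_2},\qquad \sigma=-\frac{p+H_{12}\tau}{H_{11}}. \tag{8}$$

Here $w_1,w_2$ are smooth in $(\theta,p)$, with uniformly bounded derivatives, and they tend to $W',W''$ as $p,\varepsilon\to0$. Since $\det H=H_{11}(p+\varepsilon w_2)/r$, this proves (iii).

For small $p$ and $\tau$, put $h=N(x)-x$. Then

$$\nabla\Omega(N(x))=\int_0^1(1-s)\,D^3\Omega(x+sh)[h,h]\,ds.$$

By (7), the leading radial part of this expression is $-3\sigma^2+\frac32\tau^2$. Hence

$$\theta'=\theta+\arctan\frac{\tau}{r+\sigma},\qquad p'=c_1p^2+c_2p\tau+c_3\tau^2. \tag{9}$$

The $c_k$ are smooth in $(\theta,p,\tau)$. They differ by $O(\varepsilon)$ in $C^2$ from their values for $\varepsilon=0$, which do not depend on $\theta$. At $p=\tau=\varepsilon=0$ they equal $(-\frac13,0,\frac32)$.

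Substituting (8) in (9) gives (ii). In (i) we have $|\tau|\asymp\varepsilon^{1-u}$. So the term in $p^2$ dominates by a power of $\varepsilon$ when $u<\frac12$, and the term in $\tau^2$ does so when $u>\frac12$. Taking logarithms gives

$$u'=T(u)+o(1),\qquad \partial_uu'=T'(u)+o(1),\qquad \partial_\theta u'=O(1/|\log\varepsilon|).$$

The derivatives of $\theta'-\theta$ are $O(|\tau\log\varepsilon|)$. This proves (i).

For (iv), we follow a backward orbit in three stages. First, the second component of the limit in (ii) maps $v<0$ diffeomorphically onto $\mathbb R$. So the layer has a preimage with $p<0$ and $|p|\asymp\sqrt\varepsilon$, and the inverse branch converges in $C^1$.

Next consider $-c\le p\le-c'\varepsilon^{1/4}$, with $c$ small, and put $\ell=\log|p|$. Here $\tau/p=O(\sqrt\varepsilon)$. By (9), $N$ differs by $O(\sqrt\varepsilon)$ in $C^1$ from the unperturbed map $(\theta,\ell)\mapsto(\theta,f(\ell))$, where $f(\ell)=2\ell+O(1)$ and $f'\ge3/2$. After $k\asymp\log\log(1/\varepsilon)$ backward steps, $|p|$ is of order one. The angle has changed by $O(k\sqrt\varepsilon)$. The product of the inverse Jacobians is

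$$\operatorname{diag}\bigl(1,O((2/3)^k)\bigr)+O(k\sqrt\varepsilon)\longrightarrow\operatorname{diag}(1,0).$$

Finally, a bounded number of further steps brings the orbit into the domain of $\Lambda$. These steps converge in $C^1$ to the inverse of $(\theta,r)\mapsto(\theta,3r/(r^3+2))$ on $r<1$, and $\Lambda$ converges to a radial map. Stopping at a fixed distance from $0$ gives (iv). ∎

### 5.4. An arc of directions common to all basins

For a basin $B$, let $V=\arg B^0$. This is an open set of angles. Lemma 5(iv) gives:

**(A)** If $x\in B$ lies in the layer, then $\Theta(x)\in V$.

Suppose that a curve in the layer tends to $(\theta,0)\in Z$ from the side $\pm d>0$. By Lemmas 5(iii) and 1(iii), its image under $N^2$ tends to $0$ with a limiting direction. This *landing direction* depends only on $\theta$ and the side, and it tends to $\theta\pm\pi/2$ in $C^1$. Since $B^0$ is open and invariant under dilation, we have:

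**(B)** If the landing direction belongs to $V$, the curve meets $B$.

**Lemma 6.** *Fix a good angle $\psi_*$. For every sufficiently small $\eta>0$, and then for all sufficiently small $\varepsilon$ allowed in Theorem 4, every basin satisfies $V\supset[\psi_*-\eta/8,\psi_*+\eta/8]$.*

*Proof.* **Step 1: maps that preserve $V$.** Let $z(\psi)\in Z$ be the point whose landing direction from the side $d<0$ is $\psi$. Let $y(\psi,t)$ be the point with outer coordinates $t$ and $\varphi=\Theta(z(\psi))$. Let $x(\psi,t)$ be its preimage in the layer with $d>0$, and put

$$g(\psi,t)=\Theta(x(\psi,t)).$$

By Lemma 5(iii), the outer coordinates of the image of $(\theta,d)$ tend to $\varphi=\theta+\pi/2-\arctan d$ and $t=d+O(d^3)$. It follows that

$$g(\psi,t)\longrightarrow\psi+s(t)\quad\text{in }C^1,\qquad s(0)=0,\quad s'(0)=1, \tag{10}$$

as long as $\psi$ and $\psi+s(t)$ stay in a compact set of good angles.

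In case (a), (10) is uniform on a fixed interval $0\le t\le t_*$, because the outer coordinates converge up to infinity. In case (b) it is uniform on compact subsets of $(0,t_*]$. Choose $t_*$ so small that $0.9\le s'\le1.1$ on $[0,t_*]$, that $3t_*^2<c_0$, and that all angles within $3t_*$ of $\psi_*$ are good.

Put $\lambda=\sqrt{2/3}$ and

$$t_j(\psi)=\lambda^j\sqrt{|\zeta(z(\psi))|/3},\qquad g_j(\psi)=g(\psi,t_j(\psi)),$$

for those $j$ with $t_j\le t_*$. By Lemma 5(iv), $t_j'/t_j\to0$. Hence $g_j'\to1$, uniformly in $j$ wherever (10) applies.

We claim that $g_j$ maps $V$ into $V$. An iterate of $N$ maps $y(\psi,t_j(\psi))$ to $z(\psi)$ and is a local diffeomorphism there. As $\psi$ varies, these points trace a curve with $dt/d\varphi=o(1)$. Along the image of a level curve of $\Theta$, on the other hand, $dt/d\varphi$ is close to $-1$. The two curves are therefore transversal.

Consequently, an iterate of the level curve through $x(\psi,t_j)$ crosses $Z$ transversally at $z(\psi)$. If $\psi\in V$, this level curve meets $B$ by (B). Then $g_j(\psi)\in V$ by (A).

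**Step 2: moving an arc.** Let $b$ be the number of bad angles. Take $\eta$ so small that $0.9(1-\lambda)\lambda^{b+3}t_*>30\eta$. We use (10) on the angles at distance at least $\eta$ from the bad ones. Call an arc *safe* if its length is at most $\eta$ and its distance from the bad angles is at least $10\eta$.

On a safe arc, at least $b+1$ of the functions $t_j$ take values in $[\lambda^{b+3}t_*,t_*]$. The corresponding shifts $s(t_j)$ differ by more than $30\eta$. So each bad angle rules out at most one of them. Thus a safe arc in $V$ can be moved forward to another safe arc in $V$, by an amount between $25\eta$ and $1.2t_*$. Its length changes by a factor $1+o(1)$.

Suppose that $V$ contains a safe arc of length $\eta/2$. A bounded number of these moves brings its midpoint into $[\psi_*-1.2t_*,\psi_*]$. A bounded number of further moves, with $\eta/30\le t_j\le\eta/20$, brings the midpoint within $\eta/10$ of $\psi_*$. The resulting arc contains $[\psi_*-\eta/8,\psi_*+\eta/8]$.

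All these moves use values of $t$ bounded away from zero, so they are available in both cases. It remains to find a safe arc of length $\eta/2$ in $V$.

**Step 3: case (a).** By Theorem 2, $B^0\ne\emptyset$. So $B$ contains the points with outer coordinates $(\lambda^j\hat t,\hat\varphi)$, for some $\hat t,\hat\varphi$ and all integers $j$ with $\lambda^j\hat t\le t_*$. As in Step 2, one of them has a preimage in the layer whose angle is more than $11\eta$ from the bad angles. By (A), $V$ contains a safe arc $I$. Its length $\delta$ may be arbitrarily small.

We enlarge $I$ by overlapping two of its images, an idea familiar from the blenders of Bonatti and Díaz [14]. Suppose $\delta<\eta/2$. Since $\lambda>5/7$, we can choose $j$ so that, at the left end of $I$,

$$0.5\,\delta\le t_j-t_{j+1}\le0.7\,\delta.$$

Then $t_j<4\delta$, so (10) applies. The arcs $g_j(I)$ and $g_{j+1}(I)$ have length $(1+o(1))\delta$. Their left ends are between $0.44\delta$ and $0.78\delta$ apart. Their union is therefore an arc in $V$ of length between $1.4\delta$ and $1.8\delta$.

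One move as in Step 2 makes this arc safe again. All the estimates are uniform in $\delta$. Repeating the operation yields a safe arc of length at least $\eta/2$.

**Step 4: case (b).** Near the origin $\Omega_{rr}>0$. By (2), for small $\beta$ the libration points are nondegenerate and of two kinds. There are the continuations of the nonzero libration points of the problem with $\beta=0$. There are also six inner points, one on each half-axis, whose rescaled radii tend to $1$.

Let $L$ be of the first kind, with limit $L_*$. In the original units, $B(L)$ contains a fixed disc about $L_*$. Consider the image of the curve $\{\Theta=\psi,\ 0<d\le1\}$. By Lemma 5(iii), it runs from near the origin to infinity, with direction $\psi+\pi/2+o(1)$ at every fixed original radius. It meets the disc whenever $\psi+\pi/2$ is close to $\arg L_*$.

Now let $L$ be an inner point. On compact parts of its half-axis, in rescaled units, the one-dimensional Newton map converges in $C^2$ to $3r/(r^3+2)$. Its only critical point there is a maximum at $L$. So every orbit starting in $[10,20]$ enters $(0,L]$ and then increases to $L$.

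The planar scheme follows this orbit unless it hits the unique zero of $H_{22}$ near $r=1$. The backward orbit of that zero in $(0,L)$ has a bounded number of points in the image of $[10,20]$, because consecutive points there have ratio close to $3/2$. Hence $B(L)$ contains a segment of $[10,20]$ whose length is bounded below.

The image of $\{\Theta=\psi,\ 0<d\le1\}$ converges locally to the tangent half-line $e^{i\psi}(1+i/d)$. It crosses this segment for all $\psi$ in an arc whose length is bounded below.

For either kind of point, (A) shows that $V$ contains an arc of length independent of $\eta$ and $\varepsilon$, apart from the $\eta$-neighbourhoods of the bad angles. For small $\eta$, this includes a safe arc of length $\eta/2$. ∎

### 5.5. Proof of Theorem 4

Put $\theta_*=\psi_*-\pi/2$ and $\Delta=[\frac14,\frac34]$. An *admissible curve* is a $C^1$ graph $\theta=f(u)$, $u\in\Delta$, lying on one side of $p=0$, with

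$$|f-\theta_*|\le\eta/10,\qquad |f'|\le\eta/10.$$

**Every admissible curve meets every basin.** Such a curve passes through $u=\frac12$. The second component of the limit in Lemma 5(ii) maps each half-line $\pm v>0$ onto $\mathbb R$. So the image of the curve crosses the layer, and contains an arc that reaches $Z$ from the side $d>0$. The landing direction is within $\eta/10+o(1)$ of $\psi_*$. Lemma 6 and (B) now apply.

**Itineraries of the tent map.** Fix $m\ge2$. The interval $\Delta$ consists of $2^{m-1}$ intervals on which $T^m$ is affine and onto $[0,1]$. Each contains a subinterval mapped onto $\Delta$. We call these subintervals *free blocks*. They are pairwise separated. At times $0,\dots,m-1$ their orbits avoid $0$ and $\frac12$, and satisfy

$$1-u\ge2^{-m-2}. \tag{11}$$

Put $k=m+4$, and define two *steering blocks* $\Delta_\pm=\frac12\pm2^{-k}\Delta$. Then

$$T(\Delta_\pm)=1-2^{1-k}\Delta,\qquad T^i(\Delta_\pm)=2^{i-k}\Delta\quad(2\le i\le k).$$

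At time $1$ we have $1-u<2^{-m-3}$, and (11) holds at all other times. By Lemma 5(i), the sign of $p$ at time $1$ is the chosen sign $\pm$.

Consider any $m$ free blocks followed by one steering block. This itinerary has length $\ell=m^2+m+4$. A step of $N$ changes the angle by an amount of order $\varepsilon^{1-u}$. So the step at time $1$ of the steering block dominates the sum of all the others. The total angular change is $o(1)$, and its sign is determined by our choice of $\Delta_+$ or $\Delta_-$.

**Return to admissible curves.** If an admissible curve has a point with $\theta\ge\theta_*$, choose the sign that decreases the angle. Otherwise choose the sign that increases it. The angular range of the curve is at most $\eta/20$, so its images stay in $|\theta-\theta_*|\le\eta/10$.

Near each itinerary, $N^\ell$ converges in $C^1$ to $(\theta,T^\ell(u))$. Therefore, for small $\varepsilon$, every admissible curve contains $2^{m(m-1)}$ subarcs with the following properties:

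- each is mapped by $N^\ell$ onto an admissible curve;
- the expansion in $u$ lies between $2^{\ell-1}$ and $2^{\ell+1}$;
- their projections on the $u$-axis are separated by gaps bounded below.

**The dimension.** Iterating this construction gives a Cantor set on every admissible curve. The gaps at level $j$ are at least $c\,2^{-(\ell+1)j}$. Giving equal mass to the arcs of each level shows [15, Example 4.6] that the Cantor set has Hausdorff dimension at least

$$s_m=\frac{m^2-m}{m^2+m+5}.$$

Every point of the Cantor set lies in arbitrarily short arcs that are mapped onto admissible curves. So it belongs to the closure of every basin. Its orbit does not converge, since $u$ returns infinitely often both to $\Delta$ and to values close to $1$. The point therefore belongs to $\mathcal W$.

In particular, every segment $\{\theta=\text{const},\ u\in\Delta,\ p<0\}$ with $|\theta-\theta_*|\le\eta/10$ meets $\mathcal W$ in a set of dimension at least $s_m$. By Marstrand's slicing inequality [15, Corollary 7.10], almost every such slice has dimension at most $\max(0,\dim_H\mathcal W-1)$. Hence

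$$\dim_H\mathcal W\ge1+s_m$$

for all sufficiently small $\varepsilon$. Letting $m\to\infty$ completes the proof. ∎

## 6. Discussion and conclusions

We have studied the Newton–Raphson basins of the potential (1) by analytical methods alone. The main conclusions are as follows.

- For all parameter values, the far field is governed by the central primary. Every unbounded basin repeats asymptotically under dilation by $\sqrt{3/2}$ and has positive lower density. The ratio does not depend on the masses, the radiation factors or the perturbations.
- For all parameter values, either some open set of initial conditions lies outside all the basins, or some basin boundary is not a countable union of curves of finite length.
- The infinite extent reported in [7] holds for every basin when $\beta$ is regular and sufficiently small or sufficiently large. In the five-body problem this is true for arbitrary, possibly unequal, radiation factors.
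- The points common to all basin boundaries form a set whose Hausdorff dimension tends to $2$ as $\beta\to\infty$ through regular values, for any configuration of outer primaries. The same holds as $\beta\to0$ in the symmetric five-body problem with a regular limit. This agrees with the growth of the basin entropy towards both ends of the mass range found in [6], and partly answers the question raised there about the Wada property.

The thresholds on $\beta$ are not explicit, so Theorems 2 and 4 do not certify the particular diagrams of [7]. We have not proved that every basin is unbounded for intermediate $\beta$, or that all basin boundaries coincide. The dimension of $\mathcal W$ for a light central primary with unequal radiation factors also remains open.
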